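\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hes}{Hess}
\DeclareMathOperator{\diam}{diam}

\title{Optimal Hausdorff stability of the Faber--Krahn inequality\\ for convex domains in positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J. Bertrand proved that, in positive Ricci curvature, a convex domain which almost achieves equality in the Faber--Krahn inequality at the volume of a hemisphere is Hausdorff close to a ball. We extend his theorem to all smaller volumes and find the optimal rate in each of its conclusions.
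\end{abstract}

\section*{Introduction}

Let $\mathcal M_n$, $n\ge2$, be the class of closed connected Riemannian $n$-manifolds with $\mathrm{Ric}\ge(n-1)g$. We write $m$ for the volume normalized by $m(M)=1$. Let $V(r)$ and $\lambda(r)$ be the normalized volume and the first Dirichlet eigenvalue of a ball of radius $r$ in $\mathbb S^n$.

\begin{theo}[B\'erard--Meyer \cite{BM}]
If $\Omega$ is a smooth domain of $M\in\mathcal M_n$ with $m(\Omega)\le V(r)$, then $\lambda_1^D(\Omega)\ge\lambda(r)$.
\end{theo}

We study the smooth domains such that
\begin{equation}\label{H}
m(\Omega)\le V(r),\qquad \lambda_1^D(\Omega)\le\lambda(r)+\ep,\qquad 0<\ep\le\tfrac12 .
\end{equation}
They may have long thin tentacles, so Hausdorff estimates require a further assumption. We call $\Omega$ \emph{convex} if any two of its points are joined in $\Omega$ by a minimizing geodesic of $M$. Also, $M$ need not be close to the sphere. The models are the sine warped products $S(N)=[0,\pi]\times N$ over metric spaces of diameter at most $\pi$, with distance
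\[
\cos d((\vartheta,y),(\vartheta',y'))=\cos\vartheta\cos\vartheta'+\sin\vartheta\sin\vartheta'\cos d(y,y'),
\]
and their caps $S_r(N)=\{\vartheta\le r\}$.

For $r=\pi/2$ and $\Omega$ convex, Bertrand \cite[Th\'eor\`eme 0.2]{B} showed that the three distances in \eqref{concl} below tend to $0$ with $\ep$, without giving a rate. Our main result is the following.

\begin{theo}\label{main}
Let $n\ge2$ and $0<r\le\pi/2$. Put
\[
\tau(\ep)=\begin{cases}\sqrt{\ep\log(1/\ep)}&\text{if $n=2$ and $r<\pi/2$},\\ \ep^{1/n}&\text{otherwise.}\end{cases}
\]
There is $C=C(n,r)$ with the following property. If $M\in\mathcal M_n$ and $\Omega\subset M$ is a smooth convex domain satisfying \eqref{H}, then there are $x_0\in\Omega$ and a compact length space $N$ of diameter at most $\pi$ such that
\[
B(x_0,r-C\tau(\ep))\subset\Omega\subset B(x_0,r+C\tau(\ep))
\]
and
\begin{equation}\label{concl}
d_H(\Omega,B(x_0,r))\le C\tau(\ep),\quad d_{GH}(\Omega,S_r(N))\le C\tau(\ep),\quad d_{GH}(M,S(N))\le C\ep^{1/n}.
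\end{equation}
For every $n$ and $r$, each bound in \eqref{concl} is optimal up to the value of $C$.
\end{theo}

No lower bound on the volume of $M$ is assumed. The range of $r$ is the whole relevant one: a convex domain has $\lambda_1^D\ge n$ by Reilly's theorem \cite{R}, whereas $\lambda(r)<n$ for $r>\pi/2$. The logarithm is already needed on the round sphere $\mathbb S^2$.

In space forms, Hausdorff stability for convex domains is due to Melas \cite{Me}, \'Avila \cite{Av} and Aubry--Bertrand--Colbois \cite{ABC}. The sharp Euclidean estimate in measure is due to Brasco--De Philippis--Velichkov \cite{BDV}. Under a Ricci bound, Mondino and Semola \cite{MS} proved that \eqref{H} forces $M$ to be close to a warped product, for every $r$ but without a rate. Like \cite{B}, this belongs to the almost rigidity theory of Cheeger and Colding \cite{CC}; see \cite{Xu} for explicit estimates in that theory. For the isoperimetric and spectral gap deficits, the exponent $1/n$ is known for $\pi-\diam M$ \cite{BBG,CMM,CMS}. The last two papers also estimate almost extremal sets and functions in integral norms, with smaller exponents.

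In the first section we attach to $\Omega$ a function $\varphi$ which behaves like the cosine of a distance function. In the second we construct the warped product and the point $x_0$; convexity is not used there. In the third we compare the first eigenfunction of $\Omega$ with a function of $\varphi$, up to the boundary, and deduce the inclusions. The last section contains the examples.

\section{Preliminary results}

We put $\eta=\ep^{1/n}$ and $\Delta=\operatorname{div}\nabla$. Constants, including those implicit in $\ls$ and $O(\cdot)$, depend only on $n$ and $r$. We may assume that $\ep$ is small. Integrals, densities and the perimeter $P$ refer to $m$, and $d_x=d(x,\cdot)$.

\subsection{Comparison estimates}

Let $K$ be $M$, or the closure of a convex domain with $m(K)\gs1$. We use three standard facts.

\smallskip\noindent
(P1) If $x\in K$ and $Y$ is a random point of $K$ with density at most $\Lambda$, the point at fraction $t$ of the minimizing geodesic $\gamma_{xY}$ lies in $K$ and has density at most $t^{-n}\Lambda$ (Bishop--Gromov). Thus $K$ is doubling and $m(K\cap B(x,s))\gs s^n$ for $s\le\pi$. If $X,Y$ are independent with densities at most $\Lambda$, a uniform point of $\gamma_{XY}$ has density at most $2^n\Lambda$. This is the segment inequality of \cite{CC}.

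\smallskip\noindent
(P2) The heat kernel satisfies $p_{b^2}(x,y)\ls b^{-n}e^{-d(x,y)^2/5b^2}$ for $b\le\pi$ \cite{LY}, and $e^{\Delta}$ maps $L^2$ to $W^{1,\infty}$ with norm $O(1)$. Moreover $\Delta d_x^2\le2n$ and $\Delta\cos d_x\ge-n$ as distributions.

\smallskip\noindent
(P3) If $n\ge3$, then $\|w-w_B\|_{L^{2n/(n-2)}(B)}\ls\|\nabla w\|_{L^2(B)}$ on each ball $B$, where $w_B$ is the mean of $w$. This is the Sobolev--Poincar\'e inequality \cite{SC} combined with (P1).

\begin{lem}\label{sob}
If $w$ is $O(1)$-Lipschitz on $K$ and $0<\delta<1$, then, with norms taken on $K$,
\[
\|w\|_2^2\ls\delta^2\|\nabla w\|_2^2+\delta^{-n}\|w\|_1^2,\qquad \|w\|_\infty\ls\eta+\|w\|_1+k\|\nabla w\|_2,
\]
where $k^2=\eta^{2-n}$ if $n\ge3$ and $k^2=\log(1/\eta)$ if $n=2$.
\end{lem}

\begin{proof}
Let $K_s=K\cap B(x,s)$. For independent uniform points $X,Y$ of $K_s$, (P1) gives $\E|w(X)-w(Y)|^j\ls s^jm(K_s)^{-1}\int_{K_{2s}}|\nabla w|^j$ for $j=1,2$. A covering by $\delta$-balls with bounded overlap yields the first inequality. Telescoping over dyadic $s\in[\eta,2\pi]$ yields $|w(x)|\ls\eta+\|w\|_1+\int h|\nabla w|$, where $h=\sum_ss\,m(K_s)^{-1}\one_{K_{2s}}$. By doubling, $\|h\|_2^2\ls\sum_{s\le s'}ss'/m(K_{s'})\ls k^2$.
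\end{proof}

\subsection{The first eigenfunction}

Until the end of Section 2, $r\in(0,\pi)$ and $\Omega$ is any smooth domain satisfying \eqref{H}. Let $u\ge0$ be its first eigenfunction, extended by $0$, with $\int u^2=1$. Let $U(s)$ be the radial first eigenfunction of the model ball, with $U>0$ on $[0,r)$ and $\int_0^rU^2dV=1$. We continue it to $[0,\pi)$ by its equation. Then $U(s)=G(\cos s)$, where $G$ is smooth on $(-1,1]$, $G'>0$ on $[\cos r,1]$, and
\begin{equation}\label{G}
(1-x^2)G''-nxG'+\lambda(r)G=0 .
\end{equation}
Define $\Gamma$ by $\Gamma(U(s))=|U'(s)|$ for $0\le s\le r$, and $\Gamma=0$ above $U(0)$. Then $\Gamma^2$ is Lipschitz and $\Gamma'$ is bounded above. Let $u^*$ be the decreasing rearrangement of $u$ on $((0,r),dV)$.

The next lemma uses both the isoperimetric defect of the level sets and the oscillation of $|\nabla u|$ on them, as is done in \cite{GMR} for the Euclidean torsion function.

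\begin{lem}\label{eig}
We have $\|u^*-U\|_{H^1((0,r),dV)}\ls\sqrt\ep$ and $\int_\Omega\big||\nabla u|-\Gamma(u)\big|\ls\sqrt\ep$. There are $t_0\in[U(3r/4),U(r/2)]$ and $s_0\in(0,r)$ with
\[
|U(s_0)-t_0|\ls\sqrt\ep,\qquad m(u>t_0)=V(s_0),\qquad P(\{u>t_0\})\le V'(s_0)+C\ep .
\]
\end{lem}

\begin{proof}
The critical set of $u$ in $\Omega$ is null, since $\Delta u<0$. Define $s(t)$ by $m(u>t)=V(s(t))$ and put $j(t)=-1/s'(t)=|(u^*)'(s(t))|$. The coarea formula gives
\[
\int_\Omega(|\nabla u|-j(u))^2+2\int j(t)\big(P(\{u>t\})-V'(s(t))\big)dt=\int|\nabla u|^2-\int_0^r((u^*)')^2dV\le\ep .
\]
Both integrands on the left are nonnegative, the second by the L\'evy--Gromov inequality \cite{Gr}. So $u^*$ has Rayleigh quotient at most $\lambda(r)+\ep$, and the spectral gap of the model gives the first estimate. Next, $|\Gamma(u^*)-\Gamma(U)|\ls|u^*-U|/s$. By Hardy's inequality in $L^1$,
\[
\int_\Omega|j(u)-\Gamma(u)|\ls\int_0^r\big(|(u^*-U)'|+|u^*-U|/s\big)dV\ls\sqrt\ep ,
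\]
which gives the second estimate. Finally $\int dt/j(t)\le\pi$, so $j\gs1$ on half of the stated interval, and one of these levels has perimeter defect $O(\ep)$. The bound on $U(s_0)-t_0$ holds because $|u^*-U|\ls\sqrt\ep$ on $[r/4,r]$.
\end{proof}

\subsection{An almost radial function}

We now replace the level set by the solution of a penalized problem, an idea of Cicalese and Leonardi \cite{CL}, and follow Gromov's proof of the isoperimetric inequality.

\begin{lem}\label{rad}
There is a $1$-Lipschitz function $\varrho$ on $M$, with $|\nabla\varrho|=1$ a.e., whose law is within $O(\ep)$ of $dV$ in total variation, and such that $\varphi=\cos\varrho$ satisfies
\begin{gather}
m\big(\{u>t_0\}\,\triangle\,\{\varphi>\cos U^{-1}(t_0)\}\big)\ls\sqrt\ep,\label{pin}\\
\Big|\int\big(\langle\nabla\xi,\nabla\varphi\rangle-n\xi\varphi\big)\Big|\ls\ep\|\xi\|_{W^{1,\infty}}+\sqrt\ep\,\|\xi\|_{W^{1,1}}\quad\text{for all Lipschitz }\xi.\label{weak}
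\end{gather}
\end{lem}

\begin{proof}
Let $E=\{u>t_0\}$ and choose a smooth $\chi:M\to[0,1]$ with $\|\chi-\one_E\|_1\le\ep$. Let $E'$ minimize $P(E')-\sqrt\ep\int_{E'}\chi$ among sets of measure $V(s_0)$. Comparing with $E$ and using L\'evy--Gromov, we get $P(E')=V'(s_0)+O(\ep)$ and $m(E\triangle E')\ls\sqrt\ep$.

By the regularity theory of almost minimal boundaries, $\partial E'$ is smooth outside a closed set of Hausdorff dimension at most $n-8$, and every point at which it is touched by a ball is regular (see \cite{Gr,Mo}). On the regular part $\Sigma$ the mean curvature is a constant plus $\sqrt\ep\chi$. Write it as $(n-1)\cot\theta_y$, and let $\cot\theta$ be the mean of $\cot\theta_y$ over $\Sigma$.

Use normal coordinates $(y,s)$, with $s<0$ in $E'$, and let $\mathcal J$ be the density of $m$, set to $0$ beyond the cut points. The Heintze--Karcher inequality \cite{HK} reads
\[
\mathcal J(y,s)\le\bar{\mathcal J}(y,s):=(\cos s+\cot\theta_y\sin s)_+^{n-1},\qquad|s|<\pi .
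\]
Both sides of $\Sigma$ have measure $\gs1$, so $|\cot\theta|\ls1$ and $\theta_y=\theta+O(\sqrt\ep)$. Expand $\bar{\mathcal J}$ in $\cot\theta_y-\cot\theta$. The linear term has mean zero. The truncation matters only for $s$ in a set of length $O(\sqrt\ep)$, on which $\bar{\mathcal J}=O(\sqrt\ep)$. Hence
\[
\int_\Sigma\bar{\mathcal J}(y,s)\,dy=\frac{V'(s_0)}{V'(\theta)}V'(\theta+s)+O(\ep)\quad\text{in }L^1(ds),
\]
with $V'=0$ outside $[0,\pi]$. Integrating over $s<0$ and over $s>0$ gives
\[
\frac V{V'}(s_0)\le\frac V{V'}(\theta)+C\ep,\qquad\frac{1-V}{V'}(s_0)\le\frac{1-V}{V'}(\theta)+C\ep .
\]
The first quotient has positive derivative and the second has negative derivative, so $\theta=s_0+O(\ep)$. Therefore $\iint(\bar{\mathcal J}-\mathcal J)\ls\ep$. The function $\varrho=\theta+s$ then has the stated law and satisfies \eqref{pin}.

In \eqref{weak}, replace $\mathcal J$ by $\bar{\mathcal J}$ and $\theta+s$ by $\theta_y+s$. The errors are bounded by the right side. The new integrand is $-\partial_s\big(\xi\sin^n(\theta_y+s)\big)/\sin^{n-1}\theta_y$ on $(-\theta_y,\pi-\theta_y)$, and its integral vanishes.
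\end{proof}

\section{The ambient manifold}

\subsection{Statement of the result}

\begin{theo}\label{amb}
There are a compact length space $N$ of diameter at most $\pi$ and a correspondence between $M$ and $S(N)$ of distortion $O(\eta)$, such that $|\varphi(x)-\cos\vartheta|\ls\eta$ whenever $x$ corresponds to $(\vartheta,y)$.
\end{theo}

As in \cite{CC,B}, the starting point is an integral Hessian estimate. We use it along a gradient flow, as in \cite{CN,KW}. Applying the segment inequality between two small balls would lose in the exponent. We use instead a random broken geodesic whose vertices are more spread out the farther they are from its ends.

\subsection{A smooth approximation of $\varphi$}

For a smooth function $f$ put $A=\hes f+fg$ and $Q=|\nabla f|^2+f^2$. Then $|\nabla Q|\le2|A||\nabla f|$. Along a unit speed geodesic $\gamma$, the function $v=f\circ\gamma$ satisfies $v''+v=A_\gamma:=A(\gamma',\gamma')$.

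\begin{lem}\label{f2}
Let $n=2$. There are $p,q\in M$ with $d(p,q)\ge\pi-C\eta$, $d_p+d_q=\pi+O(\eta)$ and $|d_p-\varrho|\ls\eta$. There is a smooth $f$ with $|f-\varphi|+|Q-1|\ls\eta$ and $\int_\gamma|A_\gamma|\ls\eta$ for all geodesics of length at most $\pi$.
\end{lem}

\begin{proof}
The law of $\varrho$ provides points with $\varrho(p)\le C\eta$ and $\varrho(q)\ge\pi-C\eta$. Thus $d_p\ge\varrho-C\eta$ and $d_q\ge\pi-\varrho-C\eta$. By Toponogov's theorem triangles have perimeter at most $2\pi$, and the first assertions follow.

We have $\hes\cos d_p\ge-(\cos d_p)g$ weakly along all geodesics. The Greene--Wu smoothing \cite{GW} preserves a continuous lower Hessian bound up to an arbitrarily small error. It gives $f$ with $|f-\cos d_p|\le\eta$ and $A\ge-\eta g$. Define $\tilde f,\tilde A$ likewise from $q$. Extend $\gamma$ to $\mathbb R$ and let $\chi\ge0$ be a cutoff equal to $1$ on $[0,\pi]$. Then
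\[
\int\chi(A_\gamma+\tilde A_\gamma)=\int(\chi''+\chi)(f+\tilde f)\circ\gamma=O(\eta),
\]
so $\int_0^\pi|A_\gamma|\ls\eta$. Hence $v(s)=v(0)\cos s+v'(0)\sin s+O(\eta)$ on $[0,\pi]$. Since $|f|\le1+\eta$, this gives $Q\le1+C\eta$. A geodesic through $p$ gives $Q\ge1-C\eta$.
\end{proof}

\begin{lem}\label{f3}
Let $n\ge3$. There is a smooth $f$ with $|f-\varphi|\ls\eta$, $\int|A|^2\ls\ep$ and $|\nabla f|+|\Delta f|\ls1$. Let $a=f(p)=\max f$. Then $a=1+O(\eta)$, $|\nabla f|\ls d_p$, and
\begin{equation}\label{pole}
|f-a\cos d_p|\ls\eta^{1/2}(d_p+\eta)^{3/2}.
\end{equation}
If $B=B(p,s)$, $s,b\ge\eta$, and $X$ has density $O(b^{-n})$, then
\begin{equation}\label{Q}
\E\,(\one_B|Q-Q_B|)(X)\ls s\eta\sqrt{\eta/b},\qquad|Q_B-a^2|\ls s\eta,\qquad\E|Q(X)-1|\ls\eta\sqrt{\eta/b}.
\end{equation}
The same holds for $-f$ at its maximum point $q$. In particular $\min(d_p,d_q)\le\pi/2+C\sqrt\eta$.
\end{lem}

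\begin{proof}
Expand $\varphi=\sum c_i\phi_i$ in orthonormal eigenfunctions of $M$. The law of $\varrho$ gives $c_0=O(\ep)$ and $\sum(\lambda_i-n)c_i^2=O(\ep)$, and $\lambda_1\ge n$ by Lichnerowicz. Let $f$ be the part of the sum with $0<\lambda_i\le n+1$. Then $\|f-\varphi\|_{H^1}^2\ls\ep$ and $\int Q=1+O(\ep)$. Bochner's formula gives
\[
\int|A|^2\le\sum_{0<\lambda_i\le n+1}(\lambda_i-n)(\lambda_i-1)c_i^2\ls\ep .
\]
By (P2), $f$ and $\Delta f$ are bounded in $W^{1,\infty}$, and Lemma \ref{sob} gives $|f-\varphi|\ls\eta$.

For $0<\delta<1$ let $h=\sqrt{a-f+\delta}$ and $Z=|\nabla h|^2$, so that $h\Delta h=-Z-\Delta f/2$. At a maximum of $Z$, Bochner's formula gives $\langle\nabla h,\nabla\Delta h\rangle\le0$, hence $(Z+\Delta f/2)Z\ls\sqrt Z$. So $Z\ls1$, and $\delta\to0$ gives $|\nabla f|\ls d_p$.

It follows that $\|\nabla Q\|_{L^2(B)}\ls s\eta^{n/2}$. By (P3) and H\"older's inequality, the first expectation in \eqref{Q} is $O(s\eta^{n/2}b^{1-n/2})$, as required. Taking $B=M$ gives the third estimate. The second follows by telescoping over dyadic radii from $B(p,\eta)$, on which $Q=a^2+O(\eta^2)$. For $B=M$ it gives $a=1+O(\eta)$.

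Finally let $s=d_p(x)\ge\eta$ and $b=\sqrt{\eta s}$. By (P1), some minimizing geodesic from $B(p,b)$ to $B(x,b)$ has $\int_\gamma|A|\ls s(\eta/b)^{n/2}\le b$. On it $v(0)=a+O(b^2)$ and $v'(0)=O(b)$. Solving $v''+v=A_\gamma$ gives $f(x)=a\cos s+O(sb)$, which is \eqref{pole}. The case $s<\eta$ follows from $|\nabla f|\ls d_p$.
\end{proof}

\subsection{A flow on the cone}

Let $C(M)$ be the metric cone over $M$, and identify $M$ with its unit sphere. For $z=(\rho,x)$ and $z'=(\rho',y)$ put $|z|=\rho$ and
\begin{gather*}
D(z,z')^2=\rho^2+\rho'^2-2\rho\rho'\cos d(x,y),\qquad F(z)=\rho f(x),\\
\Pi(z)=|z|^2-F(z)^2,\qquad H(z,z')=D(z,z')^2-(F(z)-F(z'))^2 .
\end{gather*}
Let $\Phi_t$ be the flow of $\nabla F$, that is, $\dot\rho=f(x)$ and $\dot x=\nabla f/\rho$. It satisfies $\Phi_{kt}(kz)=k\Phi_t(z)$ and
\[
\dot F=Q,\qquad(\rho^2)^{\displaystyle\cdot}=2F,\qquad\dot\Pi=2F(1-Q).
\]
In the model, $\Phi_t$ is a translation and $H$ is the squared distance between two orbits. We shall show that $H$ is almost constant when $z$ and $z'$ move along orbits.

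Fix a small constant $c>0$. For $x\in M$ and $|t|\le c$, let $\Psi_tx$ be the projection of $\Phi_tx$ to $M$, and put
\[
J_t(x)=\Big|\int_0^t|Q-1|(\Psi_sx)\,ds\Big|,\qquad J=J_c+J_{-c}.
\]
Then
\begin{equation}\label{tr}
F(\Phi_tx)=f(x)+t+O(J_t(x)),\qquad|\Phi_tx|^2=1+2tf(x)+t^2+O(J_t(x)).
\end{equation}
Reparametrizing $\Phi_{-s}y$ by $t=s/|\Phi_{-s}y|$ shows that $\Psi_t^{-1}$ is the flow of the field $-\nabla f/(1+tf)$. For $n\ge3$ this field and its divergence are bounded, so $\Psi_t$ changes densities by a bounded factor.

Let $\Theta_s$ be the flow of $\nabla f$ on $M$. For $n\ge3$, call $x$ \emph{thick} if $\int_{-1}^1|Q-1|(\Theta_sx)ds\le\Lambda\eta$ and the set
\[
T(x)=\{X:\ d(\Theta_sX,\Theta_sx)\le\Lambda\eta\ \text{ for all }|s|\le1\}
\]
has measure at least $\eta^n/\Lambda$. We have $\Phi_tx=(\rho(s),\Theta_sx)$ with $\rho(s)=\exp\int_0^sf\circ\Theta$ and $t=\int_0^s\rho$. So a thick point satisfies $J(x)\ls\eta$, and $D(\Phi_tX,\Phi_tx)\ls\eta$ for $X\in T(x)$ and $|t|\le c$. For $n=2$ all points are called thick.

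\begin{lem}\label{thick}
For a suitable constant $\Lambda$, every ball of radius $\eta$ contains a point $x$ such that $\Theta_sx$ is thick for all $|s|\le1$.
\end{lem}

\begin{proof}
Let $X,Y$ be independent and uniform in the ball. The logarithmic derivative of $d(\Theta_sX,\Theta_sY)$ is bounded by $C$ plus the mean of $|A|$ on the joining geodesic. For $|s|\le2$ this mean has expectation $\ls(\eta^{-n}\ep)^{1/2}=1$, by (P1). By Markov's inequality and \eqref{Q}, some value $x$ of $X$ satisfies $\int_{-2}^2|Q-1|(\Theta_sx)ds\ls\eta$, and $\sup_{|s|\le2}d(\Theta_sx,\Theta_sY)\ls\eta$ for half of the values of $Y$. The Jacobians of $\Theta_s$ are bounded above and below, and the lemma follows.
\end{proof}

\subsection{The short time estimate}

\begin{prop}\label{step}
Let $x,y$ be thick, and let $L$ be the point of $[\eta,\pi-\eta]$ nearest to $d(x,y)$. Suppose that $t^2+t'^2-2tt'\cos L\le c^2\sin^2L$. Then
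\[
H(\Phi_tx,\Phi_{t'}y)\le H(x,y)+C\eta\sin L+CL\big(J_t(x)+J_{t'}(y)+\eta|t|+\eta|t'|\big).
\]
\end{prop}

The hypothesis says that the solution of $\ddot{\mathsf t}+\mathsf t=0$ with $\mathsf t(0)=t$ and $\mathsf t(L)=t'$ satisfies $\mathsf t^2+\dot{\mathsf t}^2\le c^2$.

\begin{proof}
\emph{Step 1: one link.} Consider any $X,Y\in M$ and any times with $|t|,|t'|\le c$ and $|t-t'|\ls\ell$. For $\sigma\in[0,1]$ put $D_\sigma=D(\Phi_{\sigma t}X,\Phi_{\sigma t'}Y)$. Let $\gamma_\sigma$ be a minimizing geodesic from $X^\sigma=\Psi_{\sigma t}X$ to $Y^\sigma=\Psi_{\sigma t'}Y$, of length $l=l_\sigma\ls D_\sigma$. Put
\[
\alpha_\sigma=\int_{\gamma_\sigma}|A|,\qquad\beta_\sigma=\frac1l\Big|\int_0^lA_{\gamma_\sigma}\sin s\,ds\Big|+\frac1l\Big|\int_0^lA_{\gamma_\sigma}\sin(l-s)\,ds\Big|\le2\alpha_\sigma .
\]
By the first variation formula and $v''+v=A_\gamma$, the derivative of $D(z,z')^2$ when $z$ follows the flow is $2(F(z)-F(z'))+2|z'|\int_0^lA_\gamma\sin(l-s)ds$. Therefore
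\[
\mathcal E(\sigma)=D_\sigma^2-D_0^2-2\sigma(t-t')(f(X)-f(Y))-\sigma^2(t-t')^2
\]
satisfies
\begin{equation}\label{link}
|\mathcal E'(\sigma)|\ls(|t|+|t'|)\,l_\sigma\beta_\sigma+\ell\,(J_t(X)+J_{t'}(Y)).
\end{equation}
The same formula and Gronwall's lemma give
\begin{equation}\label{gron}
D_\sigma\ls(D_0+\ell)\exp\Big(C\int_0^1\frac{\alpha_\sigma}{l_\sigma}d\sigma\Big).
\end{equation}

If $n=2$, take $X=x$, $Y=y$ and $\ell=L$. Since $\beta_\sigma\ls\eta$, \eqref{link} gives first $l_\sigma\ls L$ and then, with \eqref{tr}, the proposition.

Let now $n\ge3$. If $L<100\eta$, (P1) provides $X\in T(x)$ and $Y\in T(y)$ for which the integral in \eqref{gron} is $O(1)$. Then both values of $H$ are $O(\eta^2)$ and we are done. So assume $L\ge100\eta$.

\smallskip\emph{Step 2: the random chain.} Let $\gamma$ be a minimizing geodesic from $x$ to $y$. Put $\ell_k=4^k\eta$ for $0\le k\le\bar k$, where $\bar k$ is the largest index with $\ell_{\bar k}\le L/5$. With $R=\eta+\min(d_p,d_q)(x)$, define
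\[
\kappa_k=\frac\eta{\ell_k}+\min\Big(\frac{\ell_k}R,\frac R{\ell_k}\Big)+\frac{\ell_k}L,\qquad b_k^2=\eta\,\ell_k\,\kappa_k^{1/8}.
\]
Consecutive $\kappa_k$ are comparable, $\sum\kappa_k^{1/16}\ls1$, and $\eta(\ell_k/\eta)^{7/16}\le b_k\ls\sqrt{\eta\ell_k}$.

Each vertex of the chain carries a parameter in $[0,L]$. The first vertex is $x$, with parameter $0$. The next is $X_0$, uniform in $T(x)$, with parameter $s_0=\eta$. For $1\le k\le\bar k$, choose $s_k$ uniformly in $[\ell_k,2\ell_k]$ and then $X_k$ with density $p_{b_k^2}(\gamma(s_k),\cdot)$. Make the same construction from $y$ along the reversed geodesic, counting parameters backwards from $L$. The choices for different vertices are independent. A vertex with parameter $s$ is flowed for the time $\mathsf t(s)$.

For each $\sigma\in[0,1]$,
\begin{equation}\label{dens}
\Psi_{\sigma\mathsf t(s_k)}X_k\quad\text{has density}\ \ls(\ell_kb_k^{n-1})^{-1}.
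\end{equation}
This is clear for $k=0$. For $k\ge1$ fix $w\in M$. As $c$ is small, the curve $w(s)=\Psi^{-1}_{\sigma\mathsf t(s)}w$ has speed at most $1/2$. So $d(\gamma(s),w(s))\ge|s-s^*|/4$, where $s^*$ minimizes this distance. Integrating the Gaussian bound (P2) in $s$ gives \eqref{dens}.

Consider the link from $X=X_k$ to the next vertex $Y$, and drop the index $k$. Links on the side of $y$ are treated in the same way. Since $\ep/(\ell b^{n-1})\le\eta^3/(\ell b^2)$, (P1) and \eqref{dens} give
\begin{equation}\label{basic}
\E(\alpha_\sigma/l_\sigma)^2\ls(\eta/\ell)^2\kappa^{-1/8}\le\eta/\ell .
\end{equation}
Also $\E\,d(X_k,\gamma(s_k))\ls b\ls\ell(\eta/\ell)^{1/2}$. Since $\sum(\eta/\ell_k)^{1/4}\ls1$, there is an event $\mathcal G$ of probability at least $3/4$ on which, for all these links,
\[
\int_0^1\frac{\alpha_\sigma}{l_\sigma}d\sigma+\frac{d(X_k,\gamma(s_k))}\ell\ls(\eta/\ell)^{1/4}.
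\]
On $\mathcal G$, \eqref{gron} and \eqref{link} give
\begin{equation}\label{rough}
l_\sigma\ls\ell,\qquad|\mathcal E(\sigma)|\ls\kappa^{1/4}\ell^2+\ell\,(J(X)+J(Y)).
\end{equation}
We claim that
\begin{equation}\label{claim}
\E\,\one_{\mathcal G}\int_0^1(|t|+|t'|)\beta_\sigma\,d\sigma\ls\eta\,\kappa^{1/16},
\end{equation}
where $t,t'$ are now the times of the link. If $\kappa$ exceeds a small constant, as it does for the middle link, this follows from \eqref{basic}. So let $\kappa$ be small. Then $\ell\ls\kappa$, and either $\ell\le\kappa R$ or $R\le\kappa\ell$. By symmetry we assume that $x$ is at least as close to $p$ as to $q$.

\smallskip\emph{Step 3: the case $\ell\le\kappa R$.} On $\mathcal G$, the bound $|\nabla f|\ls d_p$ keeps $\Psi_sX$ and $\Psi_sY$, $|s|\le c$, in $\{0.9R\le d_p\le1.1R\}$. There $a^2-f^2\gs R^2$ by \eqref{pole}, so $R^2\ls|\nabla f|^2+|Q-a^2|$. Now $f(\Psi_sX)$ increases at a rate comparable to $|\nabla f|^2$, and $f$ oscillates by $O(R\ell)$ on any ball of radius $C\ell$ meeting this region. So the time spent by $\Psi_sX$ in such a ball is at most a constant times
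\[
\mathcal T=\frac\ell R+\frac1{R^2}\int_{-c}^c|Q-a^2|(\Psi_sX)\,ds .
\]
By \eqref{Q}, $\E\one_{\mathcal G}\mathcal T\ls\kappa$, and the same bound holds with $\mathcal G$ replaced by the larger event that the trajectory of $X$ stays in the region. On that event, Fubini's theorem and $|t'|\le|t|+C\ell$ give
\[
\int_0^1(|t|+C\ell)\int_{B(X^\sigma,C\ell)}|A|^2\,d\sigma\ls(\mathcal T+\ell)\,\ep,\qquad |t|+|t'|\le2(|t|+C\ell).
\]
Condition on $X$ and its parameter, and apply (P1) and \eqref{dens} to the half of $\gamma_\sigma$ ending at $Y^\sigma$, which lies in $B(X^\sigma,C\ell)$ on $\mathcal G$. Exchange $X$ and $Y$ for the other half. We obtain $\E\one_{\mathcal G}\int(|t|+|t'|)\alpha_\sigma^2d\sigma\ls\eta^2\kappa^{7/8}$, which implies \eqref{claim}.

\smallskip\emph{Step 4: the case $R\le\kappa\ell$.} Here the link is almost radial, so $A_\gamma$ is almost a derivative. On $\mathcal G$ all points considered lie in $B=B(p,C\ell)$. Put
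\[
\zeta=\kappa^{1/4}+\frac{\alpha_\sigma+J(X)+J(Y)}\ell+\frac1{\ell^2}\Big(|Q-a^2|(X^\sigma)+\sum_{Z=X,Y}\int_{-c}^c|Q-a^2|(\Psi_sZ)ds\Big).
\]
Then $\E\one_{\mathcal G}\zeta\ls\kappa^{1/4}$ by \eqref{Q} and \eqref{basic}. We show that, on $\mathcal G$,
\begin{equation}\label{gain}
\beta_\sigma\ls\alpha_\sigma\sqrt\zeta+\frac1\ell\Big(|Q-Q_B|(X^\sigma)+|Q-Q_B|(Y^\sigma)+\frac1{l_\sigma}\int_{\gamma_\sigma}|Q-Q_B|\Big).
\end{equation}
By Cauchy--Schwarz and \eqref{Q}, this gives $\E\one_{\mathcal G}\beta_\sigma\ls\eta\kappa^{-1/16}\kappa^{1/8}+\eta\sqrt{\eta/b}$, hence \eqref{claim}.

To prove \eqref{gain} we may assume that $\zeta$ is small. Let $s<s'$ be the parameters of $X$ and $Y$, and put $h=a-f$ and $\mu=1/(1+\sigma t)$. Up to errors $O(\zeta\ell^2)$,
\begin{equation}\label{three}
2h(X^\sigma)=\mu^2s^2,\qquad2h(Y^\sigma)=\mu^2s'^2,\qquad l_\sigma^2=\mu^2(s'-s)^2 .
\end{equation}
For $\sigma=0$ this follows from \eqref{pole} and the definition of $\mathcal G$. The first two relations persist because $(\rho^2h)^{\displaystyle\cdot}=-\rho(h^2+Q-a^2)$ along the flow, and the radii are $\rho=1+a\sigma t+O(\ell^2)$ and $\rho'=1+a\sigma t'+O(\ell^2)$. The third follows from \eqref{rough} and $D_\sigma^2=(\rho-\rho')^2+4\rho\rho'\sin^2(l_\sigma/2)$.

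Let $v=f\circ\gamma_\sigma$. Its equation gives $v(l)-v(0)=lv'(0)-l^2/2+O(\zeta\ell^2)$. With \eqref{three}, this yields $v'(0)=-\mu s+O(\zeta\ell)$. As $v''\le|A|$, we have $-v'\gs\ell$ on all of $\gamma_\sigma$.

Let $\nu$ be the length of the component of $\nabla f$ normal to $\gamma_\sigma$. Since $|\nabla f|^2(X^\sigma)=\mu^2s^2+O(\zeta\ell^2)$, we have $\nu(0)\ls\ell\sqrt\zeta$. Since $|\nu'|\le|A|$, we get $|\nu^2-\nu(0)^2|\ls\alpha_\sigma\ell\sqrt\zeta$. The function $e=Q-Q_B-\nu^2+\nu(0)^2$ differs from $v^2+v'^2$ by a constant, so $e'=2v'A_{\gamma_\sigma}$. For $\omega(s)=\sin(s)/l$ or $\sin(l-s)/l$, integration by parts gives
\[
\Big|\int_0^l\omega A_{\gamma_\sigma}\Big|=\Big|\int_0^l\frac{\omega e'}{2v'}\Big|\ls\frac{|e(0)|+|e(l)|}\ell+\frac1{\ell^2}\int_0^l|e|\,(1+|A|).
\]
Using $\sup|e|\le|e(0)|+C\ell\alpha_\sigma$ and $\alpha_\sigma\le\zeta\ell$, we obtain \eqref{gain}.

\smallskip\emph{Step 5: summation.} For $0<\ell<\pi$ put
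\[
\mathcal A_\ell(z,z')=\frac{D(z,z')^2-(1-\cos\ell)(|z|^2+|z'|^2)}{\sin\ell}.
\]
Then $\mathcal A_{\ell+\ell'}(z,z'')\le\mathcal A_\ell(z,z')+\mathcal A_{\ell'}(z',z'')$ if $\ell+\ell'<\pi$. In the Euclidean plane this holds because $\mathcal A_\ell$ is the minimum of $\int_0^\ell(|\dot z|^2-|z|^2)$ over paths with the given ends. In the cone, decrease the angles from $z'$ to $z$ and $z''$ until their sum is the angle between $z$ and $z''$. This decreases the right side and makes the triple planar.

Assign to a link with parameters $s<s'$ the action $\mathcal A_{s'-s}$. Before the flow it equals $2(\cos(s'-s)-\cos d(X,Y))/\sin(s'-s)$. By (P2) its expectation is at most $Cb_k^2/\ell_k=C\eta\kappa_k^{1/8}$. For the middle link and the two links at each end, the bound is $C\eta$. So the total action has expectation at most $C\eta$. It is always at least $\mathcal A_L(x,y)\ge0$, so Markov's inequality applies to it.

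By \eqref{tr} and the equation of $\mathsf t$, the flow changes the action of a link by
\begin{equation}\label{tele}
\dot{\mathsf t}(s')\big(2f(Y)+\mathsf t(s')\big)-\dot{\mathsf t}(s)\big(2f(X)+\mathsf t(s)\big)+\frac{\mathcal E(1)+O\big((s'-s)^2(J_t(X)+J_{t'}(Y))\big)}{\sin(s'-s)} .
\end{equation}
The first two terms telescope. Every link has $s'-s\le0.9\pi$. By \eqref{link}, \eqref{claim} and \eqref{Q}, the sum of the absolute values of the last terms has expectation $O(\eta)$ on $\mathcal G$. For the two extreme links we use thickness, which gives $\mathcal E(1)=O(\eta^2)$. A suitable outcome therefore gives
\[
\mathcal A_L(\Phi_{\mathsf t(0)}x,\Phi_{\mathsf t(L)}y)\le\mathcal A_L(x,y)+\dot{\mathsf t}(L)(2f(y)+\mathsf t(L))-\dot{\mathsf t}(0)(2f(x)+\mathsf t(0))+C\eta .
\]
Compare this with \eqref{tele} for the single link $(x,y)$. For that link we get $\mathcal E(1)\le C\eta\sin L+CL^2(J_t(x)+J_{t'}(y))$, and \eqref{tr} finishes the proof.
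\end{proof}

\subsection{The long time estimate}

A \emph{track} is a curve $z(t)$ in $\{\eta/2\le|z|\le C\}$, run for a time $T\in[-2,2]$, with the following properties. It follows the flow $\Phi$ except for finitely many jumps, and its projection to $M$ consists of thick points. Each jump preserves $|z|$ and has size at most $\eta|z|$. Finally,
\[
\sum_{\text{jumps}}|z|\ls1,\qquad\Big|\int_0^T|Q-1|\,dt\Big|\ls\eta .
\]
A reversed track is a track. Along a track, $F(z(t))-t$ and $\Pi(z(t))$ are constant up to $O(\eta)$.

Given $T$ and $z$ with $\eta<|z|\le2$, jump to a point provided by Lemma \ref{thick}, flow for the time $\pm c|z|$, and repeat. Stop at time $T$, or earlier if the radius reaches $\eta$. Each piece contributes $O(\eta|z|)$ to $\int|Q-1|$, and the radii at the jumps add up to $O(1)$. So this produces a track starting within $2\eta$ of $z$.

\begin{lem}\label{long}
If two tracks go from $z$ to $w$ and from $z'$ to $w'$ in times $T$ and $T'$, then
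\[
|H(w,w')-H(z,z')|\ls\eta\,(D(z,z')+|T-T'|+\eta).
\]
\end{lem}

\begin{proof}
Run the tracks together, at times $\sigma T$ and $\sigma T'$. Let $\bar D$ be $\eta+|T-T'|$ plus the supremum of their distance. Suppose the current points are $(\rho,x)$ and $(\rho',y)$, and let $L$ be as in Proposition \ref{step}. Note that $\max(\rho,\rho')L\ls\bar D$.

Advance $\sigma$ by the largest $h$ for which the proposition applies with $t=hT/\rho$ and $t'=hT'/\rho'$, stopping earlier at a jump or at the end. There are finitely many steps. A full step satisfies
\[
(c\rho\rho'\sin L)^2=h^2(T^2\rho'^2+T'^2\rho^2-2TT'\rho\rho'\cos L)\ls h^2\bar D^2,
\]
and every step satisfies $\rho\rho'\sin L\ls\min(\rho,\rho')\bar D$. Hence $\sum\rho\rho'\sin L\ls\bar D$.

For any $\hat z,\hat z'\in C(M)$ we have the identity
\[
H(\rho\hat z,\rho'\hat z')=\rho\rho'H(\hat z,\hat z')+(\rho-\rho')\big(\rho\,\Pi(\hat z)-\rho'\,\Pi(\hat z')\big).
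\]
By the proposition and the formula for $\dot\Pi$, a step increases $H$ by at most $C\eta\rho\rho'\sin L+C\bar D\int(\eta+|Q-1|)|dt|$, where the integral is over the two pieces of track. A jump changes $H$ by $O(\eta|z|\bar D)$. So $H\le H(z,z')+C\eta\bar D$ throughout.

The difference of the two values of $F$ is always $O(D(z,z')+|T-T'|+\eta)$. It follows that $\bar D\ls D(z,z')+|T-T'|+\eta$. Reversing the tracks, with the same $\bar D$, gives the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{amb}}

\emph{Chordal distances.} Let $N_0=\{f=0\}$, with the distance of $M$. If $f(x)$ is small, a track from $x$ of duration $|f(x)|+C\eta$, in the suitable direction, reaches a point where $f$ has the opposite sign. So $d(x,N_0)\ls|f(x)|+\eta$ for all $x$. Every $z$ with $|z|\ls1$ is thus within $C(|F(z)|+\eta)$ of $C(N_0)$.

The space $S(N_0)$ is the unit sphere of $\mathbb R\times C(N_0)$. Relate $x\in M$ to a point $(t,\xi)$ of this sphere if some track goes from $z$ to $w$ in a time $T$ with $D(z,x)+D(w,\xi)+|T+t|\le C_1\eta$. For a large constant $C_1$ this is a correspondence:
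\begin{itemize}
\item Given $x$, run a track for the time $-f(x)$. Even if it stops early, it ends with $F=O(\eta)$, $T=-f(x)+O(\eta)$ and $|w|^2+T^2=1+O(\eta)$.
\item Given $(t,\xi)$, move $\xi$ radially by $O(\eta)$ so that $|\xi|$ is at least a large multiple of $\eta$, and run a track for the time $t$. It does not stop early, since $|z(s)|\ge\max(|\xi|-2|s|,|s|/2-C\eta)$. It ends at radius $1+O(\eta)$. Reverse it.
\end{itemize}
Each $y\in N_0$ is related to $(0,y)$, and related points satisfy $t=f(x)+O(\eta)$. For two related pairs $|T-T'|\ls D(z,z')+\eta$, so Lemma \ref{long} gives
\begin{equation}\label{chord}
D(x,x')=\sqrt{(t-t')^2+D(\xi,\xi')^2}+O(\eta).
\end{equation}
Thus the correspondence preserves the chordal distance $2\sin(d/2)$ up to $O(\eta)$. In particular it preserves $\cos d$, and all distances $d\le2$, up to $O(\eta)$.

\smallskip\emph{Rough geodesics in $N_0$.} We claim that any $y,y'\in N_0$, at distance $l$, are joined by a map $\sigma:[0,l]\to N_0$ with $d(\sigma(s),\sigma(s'))\le|s-s'|+C\eta$.

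Let first $l\le1$. Take a minimizing geodesic $\gamma$ from $y$ to $y'$, and points $(\vartheta(s),\sigma(s))$ related to $\gamma(s)$. By \eqref{chord} and the distance formula, $d(y,\sigma(s))\le s+C\eta-C^{-1}\cos^2\vartheta(s)$, and likewise from $y'$. Adding these gives $\cos^2\vartheta(s)\ls\eta$. Then \eqref{chord} shows that $\sigma$ is as required.

For $l>1$ it suffices to find $y''\in N_0$ within $l/2+C\eta$ of both points, and to bisect twice. Let $x\in M$ be within $l/2+C\eta$ of both, and related to $(\vartheta,y'')$. Then $\sin\vartheta\cos d(y,y'')\ge\cos(l/2)-C\eta$, and likewise for $y'$. So $y''$ works if the right side is positive, or if $\sin\vartheta\gs1$.

There remains the case $l\ge\pi-C\eta$. Take for $x$ the points at distance $\pi/2$ from $y$ on the minimizing geodesics to $B(y',\eta)$, and suppose that all of them have $\sin\vartheta<\delta$, where $\delta\ge\sqrt\eta$. We have $m(B(y',\eta))\gs\eta^n\gs\int_{\pi-C\eta}^\pi\sin^{n-1}$. By Bishop's comparison along each geodesic, the parts of these geodesics with $s\in[\pi/2-\delta,\pi/2]$ fill a measure $\gs\delta$. They lie within $C\delta$ of two points $x_\pm$ related to the poles. But $d(x_+,x_-)\ge\pi-C\sqrt\eta$ by \eqref{chord}, so
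\[
m(B(x_\pm,C\delta))\le1-V(d(x_+,x_-)-C\delta)\ls\delta^n .
\]
Hence $\delta\gs1$, and the claim follows.

\smallskip\emph{The length space.} Let $Z$ be a finite $\eta$-net of $N_0$. Map $N_0$ to $\mathbb R^Z$, with the sup norm, by $\iota(y)=(d(y,z))_{z\in Z}$. This changes distances by at most $2\eta$. Each coordinate of $\iota\circ\sigma$ is within $O(\eta)$ of a $1$-Lipschitz function, so $\iota\circ\sigma$ is within $O(\eta)$ of a $1$-Lipschitz path.

Let $N$ be the closed $C\eta$-neighbourhood of $\iota(Z)$, with its length metric. For $C$ large, $\iota:N_0\to N$ has distortion $O(\eta)$ and $O(\eta)$-dense image. Rescaling $N$ by a factor $1-O(\eta)$ makes its diameter at most $\pi$. The chordal distances of $S(N_0)$ and $S(N)$ then agree up to $O(\eta)$.

We have obtained a correspondence between $M$ and $S(N)$ which preserves distances $d\le2$ up to $O(\eta)$. Both are length spaces of diameter at most $\pi$. Using midpoints on each side, we see that it preserves all distances up to $O(\eta)$. Finally $\cos\vartheta=f(x)+O(\eta)=\varphi(x)+O(\eta)$. \qed

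\section{Geodesically convex domains}

We prove the estimates of Theorem \ref{main}. Let $r\le\pi/2$ and let $\Omega$ be convex. By B\'erard--Meyer, $m(\Omega)\gs1$. Let $x_0$ correspond to the pole $\vartheta=0$ in Theorem \ref{amb}. Then $d_{x_0}=\vartheta+O(\eta)$ and $\varphi=\cos d_{x_0}+O(\eta)$. It suffices to show that
\begin{equation}\label{goal}
\{\varphi>\cos r+C\tau(\ep)\}\subset\Omega\subset\{\varphi>\cos r-C\tau(\ep)\}.
\end{equation}
Indeed, this gives the two inclusions and the Hausdorff bound. Restricting the correspondence then gives the bound on $d_{GH}(\Omega,S_r(N))$.

Since $\partial\Omega$ has nonnegative mean curvature, $|\nabla u|^2\le\lambda_1^D(\Omega)\sup u^2$ \cite[Proposition 1.10]{B}. Also $\sup u\ls1$ by (P2). So $u$ is $O(1)$-Lipschitz on $M$. Put $B=\{\varphi>\cos r\}$, and let $W_0$ equal $G(\varphi)$ on $B$ and $0$ elsewhere. Note that $m(\Omega)\le m(B)+C\ep$.

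\begin{lem}\label{L1}
$\|u-W_0\|_1+m(\Omega\triangle B)\ls\sqrt\ep$.
\end{lem}

\begin{proof}
We propagate \eqref{pin} outwards and inwards. Let $Z=\{u>t_0\}\triangle\{W_0>t_0\}$ and $\omega=|\nabla\varphi|=\sqrt{1-\varphi^2}$. Put
\[
\psi_1=(\min(W_0,t_0)-u)_+,\qquad\psi_2=(u-\max(W_0,t_0))_+ .
\]
We have $m(Z)\ls\sqrt\ep$, and $\langle\nabla W_0,\nabla\varphi\rangle=\omega\Gamma(W_0)$ on $B$. By Lemma \ref{eig}, $|\nabla u|\le\Gamma(u)\one_\Omega+e$ with $e\ge0$ and $\|e\|_1\ls\sqrt\ep$.

On $\{\psi_1>0\}\setminus Z$ we have $0<W_0\le t_0$, $\psi_1=W_0-u$ and $\omega\gs1$. The function $\Gamma$ is positive and Lipschitz on $[0,t_0]$. So on this set
\[
\langle\nabla\psi_1,\nabla\varphi\rangle\ge C^{-1}\one_{B\setminus\Omega}-C\psi_1-e .
\]
Inequality \eqref{weak} with $\xi=\psi_1\exp(k\varphi)$ gives
\[
\int\exp(k\varphi)\big(\langle\nabla\psi_1,\nabla\varphi\rangle+(k\omega^2-n\varphi)\psi_1\big)=O(\sqrt\ep).
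\]
Taking $k$ to be a large constant, we get $\int\psi_1+m(B\setminus\Omega)\ls\sqrt\ep$. This bounds $m(\Omega\triangle B)$.

On $\{\psi_2>0\}\setminus Z$ we have $\psi_2=u-W_0$ and $\varphi>0$. Since $\Gamma'$ is bounded above, $\langle\nabla\psi_2,\nabla\varphi\rangle\le C\omega\psi_2+e$ there. Use \eqref{weak} with $\xi=\psi_2\exp(-k\varphi)$. For large $k$ we have $k\omega^2+n\varphi-C\omega\ge1$ on $\{\varphi>0\}$, so $\int\psi_2\ls\sqrt\ep$.

The functions $\min(W_0,t_0)-\min(u,t_0)$ and $\max(u,t_0)-\max(W_0,t_0)$ have positive parts $\psi_1$ and $\psi_2$. Their integrals depend only on the laws of $u$ and $W_0$, and are $O(\sqrt\ep)$ by Lemmas \ref{eig} and \ref{rad}. So both are $O(\sqrt\ep)$ in $L^1$. Their difference is $W_0-u$.
\end{proof}

By (P1), this lemma implies that $\sup|u-W_0|=o(1)$, and that $\varphi\ge\cos r-o(1)$ on $\Omega$, uniformly as $\ep\to0$. Thus $W=G(\varphi)$ is $O(1)$-Lipschitz on $\Omega\cup B$, and $W/(\varphi-\cos r)$ lies between positive constants there. We do not truncate $W$ at $0$, so on $\partial\Omega$ the function $u-W$ measures the distance to the level $\varphi=\cos r$.

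\begin{prop}\label{H1}
The function $w=u-W$ satisfies $I:=\int_\Omega(|\nabla w|^2+w^2)\ls\ep$.
\end{prop}

\begin{proof}
Let $v=(W_0-u)_+$. Then $\sup v=o(1)$, and $v=(-w)_+$ on $\Omega$. On $B\setminus\Omega$ we have $v=W$ and $\langle\nabla v,\nabla\varphi\rangle\gs1$ a.e. Inequality \eqref{weak} with $\xi=v^3$ gives
\[
\int_{B\setminus\Omega}W^2\ls\int_\Omega v^2|\nabla v|+\int v^3+\sqrt\ep\int v^2+\ep\le o(1)\Big(I+\int_{B\setminus\Omega}W^2\Big)+\ep .
\]
On $\Omega\setminus B$ we have $|W|\le w$. Hence
\begin{equation}\label{sym}
\int_{\Omega\triangle B}W^2\le\int_\Omega w^2+o(1)I+C\ep .
\end{equation}

Write $\mathcal B(\xi,\xi')=\langle\nabla\xi,\nabla\xi'\rangle-\lambda(r)\xi\xi'$. Then
\begin{equation}\label{expand}
\int_\Omega\mathcal B(w,w)\le\ep-2\int\mathcal B(u,W)+\int_\Omega\mathcal B(W,W).
\end{equation}
We have $\mathcal B(W,W)=h(\varphi)$, where $h(x)=(1-x^2)G'^2-\lambda(r)G^2$. By the law of $\varrho$,
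\[
\int\mathcal B(W_0,W)=\int_Bh(\varphi)=O(\ep).
\]
By Lemma \ref{L1}, $\|u-W_0\|_{W^{1,1}}\ls\sqrt I+\sqrt\ep$. Apply \eqref{weak} to $\xi=(u-W_0)G'(\varphi)$ and use \eqref{G}. This gives $\int\mathcal B(u-W_0,W)=O(\ep+\sqrt{\ep I})$, so the same bound holds for $\int\mathcal B(u,W)$.

For the last term of \eqref{expand}, note that $h_0=h(\cos r)>0$. By \eqref{G},
\[
h'(\cos r)=2(n-1)\cos r\;G'(\cos r)^2\ge0 .
\]
So $h(\varphi)-h_0\le CW^2$ on $\Omega\setminus B$, and $h_0-h(\varphi)\le CW^2$ on $B$. Therefore
\[
\int_\Omega h(\varphi)\le\int_Bh(\varphi)+h_0\,(m(\Omega)-m(B))+C\int_{\Omega\triangle B}W^2\ls\ep+\int_{\Omega\triangle B}W^2 .
\]
Together with \eqref{sym} and \eqref{expand}, these estimates give $I\ls\ep+\int_\Omega w^2$. By Lemma \ref{L1}, $\|w\|_{L^1(\Omega)}\ls\sqrt\ep$. The first inequality of Lemma \ref{sob}, with $\delta$ a small constant, concludes the proof.
\end{proof}

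The second inequality of Lemma \ref{sob} now gives $|u-W|\ls\tau'$ on $\overline\Omega$, where $\tau'=\eta$ if $n\ge3$ and $\tau'=\sqrt{\ep\log(1/\ep)}$ if $n=2$. Since $u\ge0$, we get $\varphi>\cos r-C\tau'$ on $\Omega$. Since $u=0$ on $\partial\Omega$, the boundary does not meet $B(x_0,r-C\tau')$. This ball is connected, and it meets $\Omega$ by Lemma \ref{L1}, so it lies in $\Omega$. This proves \eqref{goal} except in the following case.

\begin{lem}
If $n=2$ and $r=\pi/2$, then \eqref{goal} holds with $\tau(\ep)=\eta=\sqrt\ep$.
\end{lem}

\begin{proof}
Let $z\in\Omega$ with $\varphi(z)=-h<0$. The set of $y\in\Omega$ with $0<\varphi(y)<h/2$ has measure at least $C^{-1}h-C\eta$. By Lemma \ref{f2}, the midpoint $x$ of $z$ and $y$ satisfies
\[
2\cos\big(d(z,y)/2\big)\,\varphi(x)=\varphi(z)+\varphi(y)+O(\eta).
\]
If $h/\eta$ is large, all these midpoints lie in $\Omega\setminus B$. By (P1) and Lemma \ref{L1}, $h\ls\eta$. With $p,q$ as in Lemma \ref{f2}, this gives $\Omega\subset B(p,\pi/2+C\eta)$.

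Let $B(x_1,R)$ be a largest ball in $\Omega$, and suppose $R<\pi/2$. As $\partial\Omega$ has nonnegative curvature, Kasue's theorem \cite{Ka} gives $\lambda_1^D(\Omega)\ge\mu$, where $\mu$ is the first eigenvalue of
\[
(\psi'\cos s)'=-\mu\psi\cos s,\qquad\psi(0)=\psi'(R)=0 .
\]
Testing against $\sin s$ gives $(\mu-2)\int_0^R\psi\sin s\cos s\,ds=\psi(R)\cos^2R$. Since $\psi$ is increasing, $2\cos^2R\le\ep$. So $R\ge\pi/2-C\eta$ in all cases.

The point at distance $R$ from $x_1$ on a minimizing geodesic to $q$ lies in $\overline\Omega$. Its distance to $q$ is therefore at least $\pi/2-C\eta$. Hence $d(x_1,q)\ge\pi-C\eta$, and $d(x_1,p)\ls\eta$. Thus $B(p,\pi/2-C\eta)\subset\Omega$, and $\varphi=\cos d_p+O(\eta)$ gives \eqref{goal}.
\end{proof}

\section{Optimality}

\subsection{The exponent $1/n$}

For small $\delta>0$, consider
\[
\min\big(\sin(s-\delta/2),\ \tfrac14\sin s,\ \sin(s+\delta/2)\big).
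\]
Convolve this function with a narrow, even, nonnegative kernel, normalized so as to fix $\sin$ and $\cos$. On $[\delta/2,\pi-\delta/2]$ the result $h$ is symmetric, increases up to $\pi/2$, and equals $\frac14\sin s$ on $[\delta,\pi-\delta]$. It satisfies $h\le\frac14\sin s$ and $h''+h\le0$, hence $h'^2+h^2\le1$. So $ds^2+h(s)^2g_{\mathbb S^{n-1}}$ is a smooth metric of sectional curvature at least $1$ on a sphere $M$.

The domain $\Omega=\{s<r\}$ is convex, because reflecting a curve into $\{s\le\pi/2\}$ and truncating its $s$ coordinate do not increase its length. The same volume, of order $\delta^n$, has been removed from both ends of the model. Hence $m(\Omega)\le V(r)$, and the test function $U(s)$ gives \eqref{H} with $\ep=C\delta^n$.

Every ball of radius $r$ has in its closure a point with $s\ge r+\delta/2$. Also $\diam M=\pi-\delta$. Two points of $\Omega$ with $s\le s'$ are at distance at most $s'-s+\pi h(s)\le r-\delta/10$. On the other hand, $\diam S(N)=\pi$ and $\diam S_r(N)\ge r$ for every $N$. So all three distances in \eqref{concl} are $\gs\delta\gs\ep^{1/n}$, whatever the choice of $x_0$ and $N$.

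\subsection{The logarithm}

Let $M=\mathbb S^2$, with polar coordinates $(s,\theta)$, and let $r<\pi/2$. For a large integer $K$ put $\delta=K^{-3}$. On $\{s<r+1/K\}$ define
\[
w=w_0+\delta\sum_{k=1}^K\frac1k\Big(\frac{\tan(s/2)}{\tan(r/2)}\Big)^k\cos k\theta,\qquad\Omega=\{U+w>0\},
\]
where $|w_0|\le\delta$ is a constant. Then $\|w\|_{C^2}\ls1/K$ and $\int|\nabla w|^2\ls\delta^2\log K$. So $\Omega=\{s<r+b(\theta)\}$ is $C^2$ close to the ball, hence convex, and $b(\theta)=(1+o(1))\,w(r,\theta)/|U'(r)|$. In particular
\[
\|b\|_2\ls\delta,\qquad|b(\pi)|\ls\delta,\qquad b(0)\gs\delta\log K,
\]
and we can choose $w_0$ so that $m(\Omega)=V(r)$.

The function $v=U+w$ vanishes on $\partial\Omega$, so $\int_\Omega\mathcal B(v,U)=0$. The volume constraint gives $\int_\Omega\mathcal B(U,U)=O(\|b\|_2^2)$. Hence
\[
\int_\Omega\mathcal B(v,v)=\int_\Omega\mathcal B(w,w)-\int_\Omega\mathcal B(U,U)\ls\delta^2\log K .
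\]
Thus \eqref{H} holds with $\ep=C\delta^2\log K$, while
\[
\diam\Omega-2r\gs\delta\log K\gs\sqrt{\ep\log(1/\ep)} .
\]
Balls of radius $r$ and the caps $S_r(N)$ have diameter at most $2r$. So the first two bounds in \eqref{concl} are optimal in this case too, and Theorem \ref{main} is proved. \qed

\end{document}
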